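# An elementary proof that the braid skein algebra of the torus is the double affine Hecke algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morton and Samuelson proved that braids in the torus with a base string, modulo local skein relations, form the $\mathfrak{gl}_n$ double affine Hecke algebra. The difficulty is that the relations are imposed in arbitrary balls, after isotopies that need not pass through braids. Their proof handles this with a theorem of Ni on Dehn surgery, which rests on sutured manifold theory. We replace this step by a short argument with fundamental groups that uses only textbook facts.

## 1. Introduction

### The theorem

Let $T^2=\mathbb R^2/\mathbb Z^2$, $I=[0,1]$ and $*=(\frac12,\frac12)$. Fix points $p_1,\dots,p_n$, in order, on the diagonal between $(0,0)$ and $*$. Let $B_n$ be the braid group of $T^2-\{*\}$ based at these points. Strands run upwards, as does the *base string* $\{*\}\times I$. In a product the first factor lies below the second. We use the following braids:

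- $\sigma_i$ is the positive (counterclockwise) half twist of $p_i$ and $p_{i+1}$, and $\sigma=\sigma_1$;
- $x_i$ and $y_i$ move $p_i$ once round the torus in the directions $(1,0)$ and $(0,1)$;
- $P$ moves $p_n$ once counterclockwise round $*$.

A tangle *represents* a braid if it is isotopic to that braid, with endpoints fixed, in the complement of the base string. The isotopy may pass through arbitrary tangles.

Braids $(\beta_+,\beta_-,\beta_0)$ form a *skein triple* if they are represented by tangles $L_+,L_-,L_0$ that agree outside a ball, and inside it are a positive crossing, a negative crossing and the oriented smoothing.

Braids $(\beta_+,\beta_-)$ form a *base pair* if they are represented by tangles that agree outside a ball in which one strand crosses the base string, positively and negatively respectively. Equivalently, the strand winds once positively round the base string in the first tangle and runs parallel to it in the second.

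Let $R=\mathbb Z[s^{\pm1},c^{\pm1}]$. The *braid skein algebra* $\mathrm{BSk}_n(T^2,*)$ is the quotient of $R[B_n]$ by the relations

$$\beta_+-\beta_-=(s-s^{-1})\beta_0\quad\text{for all skein triples},\qquad \beta_+=c^2\beta_-\quad\text{for all base pairs}.$$

Put $t^{1/2}=s$ and $q=c^{-2}$, and write $[g,h]=ghg^{-1}h^{-1}$. Cherednik's double affine Hecke algebra $\ddot H_n$ [Ch], in the conventions of [SV], is the $R$-algebra with invertible generators $T_1,\dots,T_{n-1}$, $X_1,\dots,X_n$, $Y_1,\dots,Y_n$ and relations

$$
\begin{gathered}
T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\qquad [T_i,T_j]=1\quad(|i-j|>1),\\
[T_i,X_j]=[T_i,Y_j]=1\quad(j\ne i,i+1),\qquad [X_i,X_j]=[Y_i,Y_j]=1,\\
X_{i+1}=T_iX_iT_i,\qquad Y_{i+1}=T_i^{-1}Y_iT_i^{-1},\qquad X_1^{-1}Y_2=Y_2X_1^{-1}T_1^{-2},
\end{gathered}\tag{1}
$$

$$(T_i+t^{1/2})(T_i-t^{-1/2})=0,\qquad Y_1X_1\cdots X_n=qX_1\cdots X_nY_1.\tag{2}$$

**Theorem** (Morton–Samuelson [MS]). *For every $n\ge1$, the assignment $T_i\mapsto\sigma_i^{-1}$, $X_i\mapsto x_i$, $Y_i\mapsto y_i$ defines an isomorphism of $R$-algebras $\ddot H_n\to\mathrm{BSk}_n(T^2,*)$.*

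### Previous work

The description of $\ddot H_n$ as a quotient of $R[B_n]$ by two algebraic relations was also given by Jordan and Vazirani [JV]. The substance of the theorem is that these two relations imply all the local ones. I know of two earlier routes to this.

Morton and Samuelson [MS, §3] view a crossing change as Dehn surgery on a circle surrounding the crossing. They apply Ni's classification of the knots in a product manifold on which a surgery returns the same product [Ni], and conclude that the circle can be made level. Ni's theorem is proved by sutured manifold theory.

Bittmann, Chandler, Mellit and Novarini [BCMN] later proved the stronger conjecture of [MS] that identifies the skein algebra of all tangles with $\ddot H_n$. They construct a faithful family of representations from the fusion categories of quantum groups at roots of unity.

### What is new

The proof below is new. It gives the theorem in full, over $R$ and with arbitrary balls and isotopies. It uses no Dehn surgery, sutured manifolds, representation theory or basis theorem.

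The simplification comes from determining the braids in a relation without determining the position of the ball. A crossing change is determined by the homotopy class of one strand (§2). The smoothing is then determined by identifying two meridians in the fundamental group (§3). The conclusions of these two sections are the ones that [MS] derive from Ni's theorem. In §4, a single square in configuration space replaces the braid calculations of [MS] for the relation involving $q$.

### Standard facts

Let $F$ be $T^2$ minus an open disc about $*$. Take the disc so small that the finitely many tangles and isotopies under discussion lie in $F\times I$. We may take the isotopies to be ambient and fixed on $\partial(F\times I)$. Choose $o\in\partial F$ and put $\pi=\pi_1(F-\{p_1,\dots,p_n\},o)$.

**(A) The Artin action** ([Ar]; [FM, §§2.3, 9.1]). The group $B_n$ embeds in the mapping class group of $(F,\{p_1,\dots,p_n\})$ relative to $\partial F$, and this mapping class group acts faithfully on $\pi$. Write $\beta_*$ for the action of a braid $\beta$. If $L$ represents $\beta$, the inclusions of the bottom and top induce isomorphisms $\iota_0,\iota_1\colon\pi\to\pi_1(F\times I-L)$, where the base points are joined by $\{o\}\times I$, and

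$$\iota_0=\iota_1\beta_*.$$

In particular, a tangle represents at most one braid.

**(B) Point pushing** [FN]. A pure braid that becomes trivial when strand $i$ is deleted is obtained by moving $p_i$ along a loop while the other points stay fixed.

**(C) Residual nilpotence** [MKS, §5.5]. The lower central series of a free group has trivial intersection.

**(D) The Conway polynomial, evaluated at $1$** [Li, Ch. 8]. There is an integer invariant $\nabla$ of oriented links in $S^3$ with $\nabla(\text{unknot})=1$ and $\nabla(K_+)-\nabla(K_-)=\nabla(K_0)$ for every skein triple of links.

Like [MS], we also use the known presentation of the group $B_n$. It enters only in §4.

**(E) Bellingeri's presentation** [Be, Theorem 1.1]. The group $B_n$ is generated by $\sigma_1,\dots,\sigma_{n-1},x_1,y_1$. Defining relations are Artin's relations among the $\sigma_i$, together with

$$
\begin{gathered}
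[\sigma_i,x_1]=[\sigma_i,y_1]=1\quad(i>1),\qquad [x_1,\sigma^{-1}x_1\sigma^{-1}]=[y_1,\sigma y_1\sigma]=1,\\
x_1^{-1}\sigma y_1\sigma^{-1}=\sigma y_1\sigma x_1^{-1}.
\end{gathered}
$$

As in [MS], Bellingeri's generators $\sigma_i,a_1,b_1$ are our $\sigma_i^{-1},y_1,x_1^{-1}$. When $n=1$, every relation involving $\sigma$ is omitted, here and below.

## 2. Crossing changes

**Lemma 1.** *For a skein triple, $\beta_+\beta_-^{-1}$ is conjugate to $\sigma^2$. For a base pair, it is conjugate to $P$.*

*Proof.* Stack $\beta_-^{-1}$ on top of $L_+$ and $L_-$, and apply to both an ambient isotopy that straightens the second. We may thus assume that $\beta_-=1$ and that $L_-$ is vertical.

The two arcs in the ball belong to different strings. This is clear for a base pair. For a skein triple, $L_0$ would otherwise have a closed component. Let one of these strings be strand $i$, and let the other be $\{p\}\times I$, where $p$ is $*$ or some $p_j$ with $j\ne i$.

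The crossing change can be made by moving strand $i$ alone. So we may take $L_+$ to be the vertical tangle with a detour added to strand $i$. The detour runs out along an arc, once positively round $\{p\}\times I$, and back. Put $S=F-\{p_k:k\neq i\}$. Strand $i$ of $L_+$ lies in $S\times I$, and its projection to $S$ is homotopic to $u\mu u^{-1}$, where $u$ is a path and $\mu$ is a small counterclockwise circle round $p$.

Deleting strand $i$ from $L_+$ leaves the trivial braid. By (A) and (B), $\beta_+$ is obtained by moving $p_i$ along a loop $\ell$ in $S$. The isotopy from $L_+$ to this braid ends in a homeomorphism that preserves $S\times I$ and fixes $(S\times\{0,1\})\cup(\{o\}\times I)$ pointwise. Every path from bottom to top in $S\times I$ is homotopic into this fixed set, relative to its ends. The homeomorphism therefore preserves the homotopy class of strand $i$, and so $\ell\simeq u\mu u^{-1}$.

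It follows that $\beta_+$ is freely homotopic, as a loop in configuration space, to a motion in which one point makes a small counterclockwise circle round $p$ and the rest stay fixed. Such a motion lies in the conjugacy class of $\sigma^2$ if $p=p_j$, and in that of $P$ if $p=*$. ∎

## 3. Smoothings

Assume $n\ge2$. Let $D$ be a thin disc about the segment $p_1p_2$, in which $\sigma$ is supported. Choose $n$ disjoint arcs in $F$, called *cuts*, that miss $D$ and $o$. Two of them cut $F$ into a disc, and the others join $p_3,\dots,p_n$ to $\partial F$. Cutting along all of them gives a disc $\Delta$ containing $D$.

The group $\pi$ is free on elements $m_1,m_2,g_1,\dots,g_n$ chosen as follows. The elements $m_1,m_2$ are standard meridians of $p_1,p_2$ in $D$, joined to $o$ by a common path in $\Delta$, with $m_1m_2$ representing $\partial D$. The loop $g_k$ crosses the $k$th cut once and misses $D$ and the other cuts. The automorphisms $\sigma_*^{\pm1}$ fix each $g_k$ and send $(m_1,m_2)$ to

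$$(m_1m_2m_1^{-1},\,m_1)\qquad\text{and}\qquad(m_2,\,m_2^{-1}m_1m_2),\tag{3}$$

in an order that will not matter.

Let $\bar\pi$ be the free group on $m,g_1,\dots,g_n$, and define

$$f\colon\pi\to\bar\pi,\qquad f(m_1)=f(m_2)=m,\qquad f(g_k)=g_k.$$

By (3), $f\sigma_*=f$. We need two properties of $f$.

**Lemma 2.** *Let $a,b\in\pi$ be conjugates of $m_1,m_2$, in either order. If $[m_1,m_2]$ lies in the normal closure of $[a,b]$, then $f(a)=f(b)$.*

*Proof.* By symmetry, assume that $a$ is conjugate to $m_1$. Put $r=[a,b]$ and write

$$[m_1,m_2]=\prod_k h_k\,r^{e_k}h_k^{-1}.\tag{4}$$

Modulo $[\pi,[\pi,\pi]]$, the elements $r$ and $[m_1,m_2]$ are equal, central and of infinite order. Hence $\sum e_k=1$.

Let $\bar\pi=\Gamma_1\supset\Gamma_2\supset\cdots$ be the lower central series. If $f(r)\in\Gamma_d$, then $f(r)$ is central modulo $\Gamma_{d+1}$, and applying $f$ to (4) gives $1\equiv f(r)\pmod{\Gamma_{d+1}}$. By induction and (C), $f(r)=1$.

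So $f(a)$ and $f(b)$ commute in a free group, and are therefore powers of one element. Both have exponent sum $1$ in $m$, so they are equal. ∎

**Lemma 3.** *If $\gamma\in B_n$ and $f\gamma_*=f$, then $\gamma$ is a power of $\sigma$.*

*Proof.* We use the usual removal of bigons. Represent $\gamma$ by a homeomorphism $\varphi$ for which the curve $C=\varphi(\partial D)$ meets the cuts transversely in as few points as possible. By hypothesis, $f$ sends the conjugacy class of $C$ to that of $m^2$.

Suppose that $C$ meets a cut. Following $C$ gives a cyclic word in which letters $g_k^{\pm1}$, one for each intersection, alternate with elements of $\langle m_1,m_2\rangle$, one for each arc of $C$ in $\Delta$. This cyclic word has a subword $g_k^{\pm1}w\,g_k^{\mp1}$ with $w\in\langle m_1,m_2\rangle$ and $f(w)=1$. Otherwise its image under $f$ would be cyclically reduced and would contain a letter $g_k^{\pm1}$, so it could not be conjugate to $m^2$.

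The arc corresponding to $w$ has both ends on the same side of one cut. Together with a segment of that side, it bounds a disc in $\Delta$. If this disc contains $d$ of the points $p_1,p_2$, then $f(w)=m^{\pm d}$. Hence $d=0$, and pushing $C$ across the disc reduces the number of intersections. This is a contradiction.

So $C$ lies in the interior of $\Delta$. It encloses both $p_1$ and $p_2$, since its image is $m^2$. Thus $C$ and $\partial D$ are both parallel to $\partial\Delta$ in $\Delta-\{p_1,p_2\}$. After an isotopy, $\varphi$ preserves $D$ and fixes $\partial D$ pointwise.

Now $\gamma_*$ preserves the fundamental group $H=\langle m_1m_2,g_1,\dots,g_n\rangle$ of the punctured surface outside $D$. The map $f$ is injective on $H$, because $m^2,g_1,\dots,g_n$ freely generate a subgroup of $\bar\pi$. Therefore $\gamma_*$ is the identity on $H$.

By the faithfulness in (A), $\varphi$ becomes isotopic to the identity when $D$ is collapsed to a marked point. On mapping classes of the outside of $D$, this collapse kills only the powers of the Dehn twist about $\partial D$ [FM, Proposition 3.19]. So $\varphi$ is isotopic to a homeomorphism supported in $D$. The mapping class group of $(D,\{p_1,p_2\})$ is generated by $\sigma$. ∎

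**Proposition 4.** *Every skein triple has the form $(\alpha\sigma\alpha',\ \alpha\sigma^{-1}\alpha',\ \alpha\alpha')$ with $\alpha,\alpha'\in B_n$.*

*Proof.* By Lemma 1, $\beta_+\beta_-^{-1}=\alpha\sigma^2\alpha^{-1}$ for some $\alpha$. Putting $\alpha'=\sigma^{-1}\alpha^{-1}\beta_+$ gives $\beta_\pm=\alpha\sigma^{\pm1}\alpha'$. Stack $\alpha^{-1}$ below the three tangles and $\alpha'^{-1}$ above them. We may now assume that $L_+,L_-,L_0$ represent $\sigma,\sigma^{-1},\gamma$, and we must show that $\gamma=1$.

The two strands of $L_+$ that meet the ball are strands $1$ and $2$. Indeed, deleting a strand that meets the ball makes $L_+$ and $L_-$ isotopic, whereas $\sigma$ and $\sigma^{-1}$ remain distinct when a strand $k\ge3$ is deleted.

*Step 1: $\gamma$ is a power of $\sigma$.* Remove the interior of the ball from the three tangle complements, and let $G$ be the fundamental group of the common space that remains. The inclusions of the bottom and top give maps $\iota_0,\iota_1\colon\pi\to G$. Let $a,b\in G$ be the Wirtinger meridians of the two arcs entering the ball, and $a',b'$ those of the two arcs leaving it.

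By van Kampen's theorem, the fundamental groups $G_+,G_-,G_0$ of the three tangle complements are quotients of $G$. The relations imposed are

$$
\begin{aligned}
(a',b')&=(aba^{-1},a)\ \text{ or }\ (b,b^{-1}ab)&&\text{for the two crossings},\\
(a',b')&=(a,b)&&\text{for the smoothing}.
\end{aligned}\tag{5}
$$

Identify $G_+$ with $\pi$ by $\iota_1$. Then $a$ and $b$ become conjugates of $m_1$ and $m_2$, in some order.

When $a$ and $b$ commute, the two crossing relations in (5) coincide. So the quotient of $G_+$ by the relation $[a,b]=1$ is also a quotient of $G_-$. In this common quotient, (A) gives

$$\iota_1\sigma_*=\iota_0=\iota_1\sigma_*^{-1}.$$

Evaluating at $m_1$ and using (3), we find that $m_1m_2m_1^{-1}=m_2$ there. Thus $[m_1,m_2]$ lies in the normal closure of $[a,b]$ in $\pi$, and Lemma 2 gives $f(a)=f(b)$.

When $a=b$, all three relations in (5) coincide. Hence the composite

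$$\rho\colon G\longrightarrow G_+=\pi\xrightarrow{\ f\ }\bar\pi$$

also factors through $G_0$. We have $\rho\iota_1=f$. Applying (A) to $L_0$ and to $L_+$ gives

$$f\gamma_*=\rho\iota_0=f\sigma_*=f.$$

By Lemma 3, $\gamma=\sigma^j$ for some integer $j$.

*Step 2: $j=0$.* Delete strands $3,\dots,n$. The surface $F$ is a disc containing $D$, with two bands attached. Embed $F\times I$ in $S^3$ so that the thickened disc is a standard cylinder and the thickened bands avoid the two usual closing arcs. Then $\sigma^k$ closes to the $(2,k)$ torus link. Call the value of $\nabla$ on this link $N_k$.

By (D), $N_1=N_{-1}=1$ and $N_{k+1}-N_{k-1}=N_k$. So the $N_k$ are the Fibonacci numbers, indexed by $\mathbb Z$, and $N_k=0$ only for $k=0$. The closures of $L_+,L_-,L_0$ form a skein triple of links, so

$$N_j=N_1-N_{-1}=0.$$

Hence $j=0$. ∎

## 4. Proof of the theorem

**The local relations.** Since $(\sigma,\sigma^{-1},1)$ is a skein triple and $(P,1)$ is a base pair, the relations

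$$\sigma-\sigma^{-1}=s-s^{-1},\qquad P=c^2\tag{6}$$

hold in $\mathrm{BSk}_n(T^2,*)$. Conversely, by Proposition 4 and Lemma 1, every defining relation has one of the forms

$$\alpha\big(\sigma-\sigma^{-1}-(s-s^{-1})\big)\alpha'=0,\qquad \alpha(P-c^2)\alpha^{-1}\beta_-=0.$$

So $\mathrm{BSk}_n(T^2,*)$ is the quotient of $R[B_n]$ by (6).

**The relations (1) present $B_n$.** Put $T_i=\sigma_i^{-1}$, $X_i=x_i$ and $Y_i=y_i$. In a horizontal annulus containing the points $p_i$ we have the usual identity $x_{i+1}=\sigma_i^{-1}x_i\sigma_i^{-1}$. Reflecting in the diagonal gives $y_{i+1}=\sigma_iy_i\sigma_i$. The commutation relations in (1) hold because the motions involved have disjoint supports. The remaining relations are Artin's braid relation and the last relation of (E).

Thus all of (1) holds in $B_n$. Conversely, (1) expresses each $X_i$ and $Y_i$ in the generators of (E), and it includes every relation of (E). So (1) is a presentation of $B_n$.

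**The relations (6) are equivalent to (2).** The $\sigma_i$ are all conjugate, so the first relation in (6) is equivalent to the quadratic relations in (2).

For the second, let $x=x_1\cdots x_n$, the braid that translates all the points once horizontally. Consider the square of configurations in $T^2$

$$\{\,p_1+(u,v),\ p_2+(u,0),\ \dots,\ p_n+(u,0)\,\},\qquad (u,v)\in[0,1]^2.$$

The points are always distinct, since their first coordinates differ. The last $n-1$ points never meet $*$. The first meets $*$ exactly once, at an interior point of the square, and the map $(u,v)\mapsto p_1+(u,v)$ preserves orientation.

The counterclockwise boundary of the square is the braid $[x,y_1]$. Shrinking the boundary to a small circle about the exceptional parameter shows that $[x,y_1]$ is conjugate to $P$ in $B_n$. Hence $P=c^2$ is equivalent to $xy_1=c^2y_1x$, that is, to

$$Y_1X_1\cdots X_n=qX_1\cdots X_nY_1.$$

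So $\mathrm{BSk}_n(T^2,*)$ has the presentation (1), (2), which is that of $\ddot H_n$. ∎

Only $c^2$ occurs in the argument, so it applies equally over the subring $\mathbb Z[t^{\pm1/2},q^{\pm1}]$ of $R$.
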